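\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem*{definition}{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calM{\mathcal{M}}
\def\calP{\mathcal{P}}
\def\calS{\mathcal{S}}
\def\Sym{\mathfrak{S}}
\def\sgn{\operatorname{sgn}}

\title[Minimal geodesics and ring exchange]
{Minimal geodesics and ring exchange:\\
the Thouless Hamiltonian for Coulomb systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

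\begin{abstract}
We derive the multiple spin exchange Hamiltonian of Herring and Thouless from the Schr\"odinger operator of $N$ electrons with Coulomb repulsion, for fixed $N$ in the low density limit. The result holds for generic confining potentials in dimension at least two. By the recently proved universal optimality of the triangular lattice, it also holds for the planar Wigner crystal on a family of tori of unbounded size. Every spin level is obtained with an exponentially small relative error. The exchange constants are positive, and their asymptotics are given by instantons which we prove to be free of collisions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the magnetism of electrons at low density. In this regime the repulsion dominates the kinetic energy, and the electrons stay close to a configuration of least electrostatic energy, as Wigner predicted \cite{Wig}. Their spins are then almost free. They interact only through the rare events in which several electrons tunnel into each other's positions.

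Let us fix the notation. The Hamiltonian is
\[
H=-\frac{\hbar^2}{2}\,\Delta+W,
\]
acting on a flat configuration space $X$ of dimension $n$. The potential $W$ is the classical energy, from which we always subtract a constant so that $\min W=0$. We write $\Omega\subset X$ for the set where the $N\geq2$ positions are distinct. A permutation $\sigma\in\Sym_N$ acts on the positions, and it acts on the spin space $\calS=(\C^2)^{\otimes N}$ by the operator $P_\sigma$ which permutes the factors. We consider two models.

\emph{The trap}, or Wigner molecule. Here $X=(\R^d)^N$ with $d\geq2$, and the classical energy is
\[
\sum_i V(x_i)+\sum_{i<j}|x_i-x_j|^{-1},
\]
where $V$ is smooth and tends to $+\infty$ at infinity. In atomic units this describes electrons in the stretched potential $\ell^{-1}V(\cdot/\ell)$, with $\ell=\hbar^{-2}$. We set $G=\Sym_N$ and $\rho(\sigma)=\sgn(\sigma)P_\sigma$.

\emph{The crystal}. Let $\Lambda\subset\R^2$ be the triangular lattice of density one, and let $L=k\Lambda$ for an integer $k\geq2$. We place $N=k^2$ electrons on the torus $\T=\R^2/L$, with a uniform neutralizing background. The classical energy is $\sum_{i<j}w(x_i-x_j)$, where
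\[
w(y)=\frac1{\sqrt\pi}\int_0^\infty
\Big(\sum_{l\in L}e^{-t|y+l|^2}-\frac{\pi}{Nt}\Big)\frac{dt}{\sqrt t}
\]
is the Ewald sum of $1/|y|$. The usual density parameter is $r_s=\pi^{-1/2}\hbar^{-2}$. A wave function of total momentum $\hbar q$ is determined by its restriction to the torus
\[
X=\{x\in\T^N\mid x_1+\dots+x_N=0\},
\]
and its energy is given by $H+\hbar^2|q|^2/2N$. The translations $\tau\in\T$ with $N\tau=0$ preserve $X$. We let $G$ be the group of pairs $(\sigma,\tau)$, and we set $\rho(\sigma,\tau)=\sgn(\sigma)\,e^{iq\cdot\tau}P_\sigma$.

In both models the physical states are the functions $\psi:X\to\calS$ such that $\psi(gx)=\rho(g)\psi(x)$ for all $g\in G$. We denote by $\lambda_1\leq\lambda_2\leq\cdots$ the eigenvalues of $H$ on these states, and by $E_0$ the lowest eigenvalue of $H$ on scalar functions. The zeros of $W$ will be called \emph{wells}, and $\calM$ is the set of wells. Our only hypothesis concerns the classical energy.

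\begin{enumerate}
\item[(H)] \emph{The wells form a single orbit $\calM=Ga$, and the Hessian of $W$ at $a$ is positive definite.}
\end{enumerate}

Let $\Gamma\subset G$ be the stabilizer of $a$. It is trivial for the trap. Tunnelling is governed by the Agmon distance
\[
\phi(x,y)=\inf\int\sqrt{2W(\gamma)}\,|\dot\gamma|\,dt
=\inf\int\Big(\tfrac12|\dot\gamma|^2+W(\gamma)\Big)dt,
\]
where both infima are over absolutely continuous curves from $x$ to $y$, of any duration. The \emph{action} of $g\in G$ is $S_g=\phi(a,ga)$.

\begin{definition}
An element $g\in G\setminus\Gamma$ is an elementary exchange if $\phi(a,b)+\phi(b,ga)>S_g$ for every well $b$ other than $a$ and $ga$. An instanton of $g$ is a solution $x:\R\to\Omega$ of $\ddot x=\nabla W(x)$ which goes from $a$ to $ga$ and has action $S_g$.
\end{definition}

We denote by $\calP$ the set of elementary exchanges. The function $\phi(a,\cdot)+\phi(ga,\cdot)$ is smooth near each point of an instanton. We call the instanton \emph{nondegenerate} if the Hessian of this function is positive definite in the normal directions.

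\subsection{The exchange Hamiltonian}

Herring \cite{Her} and Thouless \cite{Tho} argued that the low energy states of such a system are described by a combination of spin permutations, in which even permutations favour parallel spins and odd ones oppose them. Roger \cite{Rog} estimated the coefficients for the Wigner crystal by a WKB calculation. The instanton method predicts that they have the form $A\,\hbar^{1/2}e^{-S/\hbar}$, see Voelker and Chakravarty \cite{VoCh}. This is the standard theory of the magnetism of Wigner crystals, and its constants have been computed by Monte Carlo methods \cite{BCC}. We know of no proof of it for Coulomb electrons in dimension two or more. Our main result provides one.

\begin{theorem}\label{thm-main}
Assume \emph{(H)}. There are a constant $c>0$ and, for small $\hbar$, numbers $J_g=J_{g^{-1}}>0$ indexed by $g\in\calP$, with the following properties.
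\begin{enumerate}
\item[(i)] The operator
\[
K=\sum_{g\in\calP}J_g\,\big(1-\rho(g)\big)
\]
preserves the space $\calS^\Gamma$ of vectors fixed by $\rho(\Gamma)$. If $\kappa_1\leq\dots\leq\kappa_\nu$ are its eigenvalues on this space, then
\[
\lambda_j-E_0=\kappa_j\,\big(1+O(e^{-c/\hbar})\big)\quad\text{for }j\leq\nu,
\qquad \lambda_{\nu+1}-E_0\geq c\hbar .
\]
\item[(ii)] Every $g\in\calP$ has an instanton, and
\[
c\,\hbar^{1/2}\leq J_g\,e^{S_g/\hbar}\leq c^{-1}\hbar^{1-n/2}.
\]
\item[(iii)] If the instantons of $g$ are nondegenerate, then
\[
J_g=(A_g+o(1))\,\hbar^{1/2}e^{-S_g/\hbar},
\]
where $A_g>0$ is given by formula \eqref{eq-A} below.
\end{enumerate}
Statement \emph{(i)} holds, with the same numbers $J_g$, for every finite dimensional unitary representation $\rho$ of $G$.
\end{theorem}

For the trap, $K$ acts on all $2^N$ spin states, and up to a constant it is Thouless' operator $-\sum\sgn(\sigma)J_\sigma P_\sigma$. For the crystal, $\Gamma$ is isomorphic to $\Lambda/L$, and $\calS^\Gamma$ consists of the spin states whose crystal momentum matches $q$. As $q$ varies, these spaces decompose $\calS$.

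The hypothesis is satisfied in the following cases.

\begin{theorem}\label{thm-H}
For the trap, \emph{(H)} holds for a set of potentials $V$ which is open and dense for the uniform $C^2$ topology. For the crystal, \emph{(H)} holds whenever $k$ has no prime factor congruent to $1$ modulo $3$.
\end{theorem}

The second assertion covers $N=4,9,16,25,36,64,\dots$. It depends on the universal optimality of the triangular lattice, conjectured by Cohn and Kumar \cite{CoKu} and proved in the recent preprint \cite{OAI}. Nothing else in this paper uses that result.

Since the error in Theorem \ref{thm-main} is relative, we can read off the exponential order of every level. For $s>0$, let $G_s$ be the subgroup generated by the elements of action less than $s$.

\begin{corollary}\label{cor-rule}
Assume \emph{(H)}. The number of indices $j$ such that
\[
\limsup_{\hbar\to0}\;\hbar\log(\lambda_j-E_0)\leq-s
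\]
is the dimension of $\calS^{G_s}$. If $N\geq3$ and, for some $s$, the image of $G_s$ in $\Sym_N$ is the alternating group, then for small $\hbar$ every ground state of the electrons has total spin $N/2$.
\end{corollary}

In the crystal, the rotations of three neighbouring electrons generate the alternating group. Ferromagnetism thus follows if this rotation has smaller action than every odd exchange. The computations of \cite{Rog,VoCh} support this classical inequality, but we do not prove it. We also stress that $N$ is fixed. Our constants depend on $N$, and we make no claim about the thermodynamic limit.

\subsection{Earlier results on tunnelling}

For smooth potentials the theory is due to Simon \cite{Sim1,Sim2} and to Helffer and Sj\"ostrand \cite{HS1,HS2}, building on the estimates of Agmon \cite{Agm}. Helffer and Sj\"ostrand reduce the low spectrum to an interaction matrix, also in the presence of a finite symmetry group. They compute its leading entries along minimal geodesics. Statements (ii) and (iii) extend their formulas, and we will use their description of the eigenfunction of a single well.

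Two obstacles separate this theory from Theorem \ref{thm-main}. The first is the singularity of $W$. A collision lies at finite Agmon distance from the wells, so the repulsion does not by itself keep an optimal path away from it. On a line, every exchange does pass through a collision. The second is precision. In its usual form, the interaction matrix has an additive error comparable to the square of the largest exchange constant. In a trap without symmetry, the exchanges which determine the spin of the ground state can be much smaller than this error.

We overcome the second obstacle by conjugating $H$ with its positive ground state. This turns it into a Dirichlet form, and we define the $J_g$ as conductances between the wells. They are nonnegative by the maximum principle, which accounts for the signs found by Thouless. The use of this conjugation for tunnelling goes back at least to Jona-Lasinio, Martinelli and Scoppola \cite{JMS}. The use of equilibrium potentials for small eigenvalues comes from the theory of metastability, see Bovier, Gayrard and Klein \cite{BGK}.

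\subsection{The gravitational viewpoint}

In the equation $\ddot x=\nabla W(x)$ the Coulomb force has changed sign. Instantons are therefore motions of $N$ attracting bodies, and $\phi$ is the Jacobi--Maupertuis distance of their zero energy level. We remove the first obstacle with Marchal's theorem on the minimizers of the Newtonian action.

For the pure Newtonian potential, the continuity of this distance across the collisions was proved by Maderna \cite{Mad}. Its geodesics and its Lipschitz functions, which are the subsolutions of the Hamilton--Jacobi equation, are described by Maderna and Venturelli \cite{MaVe}. A quantitative form of Marchal's theorem for $d\geq3$ is given by Assouline and Mazzucchelli \cite{AsMa}. In Sect.~\ref{s-distance} we establish the corresponding facts for our two models.

\section{The Agmon distance across the collisions}\label{s-distance}

We assume (H) until the end of Sect.~\ref{s-proofs}. Near a configuration $x\notin\Omega$ we have, in both models,
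\begin{equation}\label{eq-local}
W(x+\xi)=U_x(\xi)+O(1),\qquad
U_x(\xi)=\sum_{i<j,\;x_i=x_j}|\xi_i-\xi_j|^{-1}.
\end{equation}
We denote by $\phi_x$ the distance on $(\R^d)^N$ defined by $U_x$ in place of $W$. For the crystal, the displacements are subject to $\sum\xi_i=0$. This constraint does not affect $\phi_x$, because subtracting the mean preserves $U_x$ and does not increase lengths.

\subsection{Continuity}

The following is the local form of the estimate of \cite{Mad}.

\begin{lemma}\label{lem-holder}
On compact sets, $\phi(y,z)\leq C|y-z|^{1/2}$. The same holds for $\phi_x$.
\end{lemma}

\begin{proof}
We may suppose that $\delta=|y-z|$ is small. Moving the points of $y$ one at a time, and subtracting the mean displacement, we find a configuration $p$ with $|p-y|\leq C\delta$ whose mutual distances are all at least $\delta$. Parametrize the segment from $y$ to $p$ by $[0,1]$. The distance $r_{ij}(t)$ between two nearby points is the norm of an affine function of $t$, and $r_{ij}(1)\geq\delta$. Hence $\int_0^1r_{ij}^{-1/2}dt\leq C\delta^{-1/2}$. Since $\sqrt{W}\leq C(1+\sum r_{ij}^{-1/2})$, we get $\phi(y,p)\leq C\delta^{1/2}$. The same argument applies to $z$, and to $U_x$.
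\end{proof}

The potential has finitely many zeros and compact sublevel sets. It follows that $\phi$ is a length distance which induces the topology of $X$, and that its closed balls are compact. By the Hopf--Rinow theorem for length spaces, any two points are joined by a minimal geodesic.

\subsection{Absence of collisions}

We use the following theorem. Its proof was completed by Chenciner \cite{Che} and by Ferrario and Terracini \cite{FeTe}.

\begin{theorem*}[2002, Marchal \cite{Mar}]
For the Newtonian $N$-body problem in $\R^d$ with $d\geq2$, a curve which minimizes the action among those with the same endpoints and the same duration has no collision at an interior time.
\end{theorem*}

\begin{lemma}\label{lem-strict}
If $x\notin\Omega$ and $y,z\neq x$, then $\phi(y,z)<\phi(y,x)+\phi(x,z)$.
\end{lemma}

\begin{proof}
We first treat the model distance $\phi_x$. Since $U_x(\xi)\geq c/|\xi|$, curves of bounded action starting in the unit ball stay in a bounded set. On that set $U_x$ is bounded below, so their durations are bounded. By the Cauchy--Schwarz inequality, the durations are also bounded away from zero when the endpoints are fixed and distinct. The direct method then gives a curve of least action between any two distinct points.

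Let $\xi,\xi'$ be unit vectors, and suppose that $\phi_x(\xi,\xi')=\phi_x(\xi,0)+\phi_x(0,\xi')$. Joining two minimizers, we obtain a minimizer which passes through $0$ at an interior time. Its action is the sum of the Newtonian actions of the clusters of $x$. Each cluster therefore minimizes its own action for the given duration. One of the clusters has at least two bodies, and this contradicts Marchal's theorem. By compactness there is $\epsilon>0$ such that
\begin{equation}\label{eq-gain}
\phi_x(\xi,\xi')\leq\phi_x(\xi,0)+\phi_x(0,\xi')-\epsilon
\qquad\text{whenever }|\xi|=|\xi'|=1 .
\end{equation}

Choose $R$ so large that a curve from the unit ball to the sphere of radius $R$ has $U_x$-length more than twice the $\phi_x$-diameter of the unit ball. For $|\xi|\leq R\delta$, formula \eqref{eq-local} gives $W(x+\xi)=(1+O(\delta))U_x(\xi)$. By homogeneity,
\[
\delta^{-1/2}\phi(x+\delta\xi,x+\delta\xi')\longrightarrow\phi_x(\xi,\xi')
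\qquad\text{as }\delta\to0,
\]
uniformly for $|\xi|,|\xi'|\leq1$. For small $\delta$, the sphere of radius $\delta$ about $x$ contains a point $p$ of a minimal geodesic from $y$ to $x$, and a point $p'$ of one from $x$ to $z$. By \eqref{eq-gain} we have $\phi(p,p')<\phi(p,x)+\phi(x,p')$, and the lemma follows.
\end{proof}

\begin{notation}
For a well $b$ we write $u_b=\phi(b,\cdot)$, and $u=\min_b u_b$. The number of wells is $m$.
\end{notation}

\begin{proposition}\label{prop-inst}
Let $g\in\calP$ and $b=ga$. The set $Z=\{u_a+u_b=S_g\}$ is a compact subset of $\Omega$. The minimal geodesics from $a$ to $b$ are, up to parametrization, the instantons of $g$.
\end{proposition}

\begin{proof}
The set $Z$ is the union of these geodesics. It is closed and bounded, and it lies in $\Omega$ by Lemma \ref{lem-strict}. It contains no third well, because $g$ is elementary. On $\Omega\setminus\calM$ the metric $2W|dx|^2$ is smooth. By Maupertuis' principle its geodesics, parametrized so that $|\dot x|^2=2W$, solve $\ddot x=\nabla W$, and their action equals their length. Since $W$ vanishes quadratically at the wells, they take infinite time to reach them. Conversely, a curve of action $S_g$ has length at most $S_g$.
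\end{proof}

\section{The ground state and the network of wells}

The form domain of $H$ is $Q=\{\psi\in H^1(X)\mid\int W|\psi|^2<\infty\}$, and the spectrum is discrete. The collision set has codimension at least two, hence zero capacity. Thus $C_c^\infty(\Omega)$ is dense in $Q$, and membership in $Q$ can be checked on $\Omega$. The normalized ground state $\Psi$ is $G$-invariant, and it is smooth and positive on $\Omega$.

The harmonic approximation \cite{Sim1} shows that $E_0=O(\hbar)$, and that the scalar operator $H$ has at most $m$ eigenvalues below $E_0+c\hbar$. Its proof by localization applies here, since away from the wells it uses only a positive lower bound for $W$.

We set $d\mu=\Psi^2dx$ and $\calF=\{f\mid f\Psi\in Q\}$. This space contains the constants and is stable under truncation. Integration by parts and density give
\begin{equation}\label{eq-gs}
\calE(f):=\frac{\hbar^2}{2}\int|\nabla f|^2d\mu
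=\langle f\Psi,(H-E_0)f\Psi\rangle
\geq\int(W-E_0)f^2\,d\mu
\end{equation}
for $f\in\calF$. We write $\calE(f,f')$ for the bilinear form, and $\|f\|$ for the norm of $L^2(\mu)$.

\begin{notation}
We write $A\lesssim B$ if, for every $\epsilon>0$, we have $A\leq e^{\epsilon/\hbar}B$ for all sufficiently small $\hbar$. This relation ignores powers of $\hbar$.
\end{notation}

\subsection{Subsolutions and exponential estimates}

\begin{definition}[Weights]
A weight is a bounded function $\Phi\geq0$ which is $1$-Lipschitz for the distance $\phi$.
\end{definition}

A weight is locally Lipschitz on $\Omega$, and it satisfies $\frac12|\nabla\Phi|^2\leq W$ almost everywhere. Its gradient may be unbounded near the collisions, but Agmon's argument still applies.

\begin{lemma}\label{lem-agmon}
Let $\Phi$ be a weight, and let $\chi$ be a bounded Lipschitz function which vanishes near $\calM$. Let $h\in\calF$ and $f\in L^2(\mu)$ satisfy $\calE(h,v)=\int fv\,d\mu$ for every $v\in\calF$ which vanishes almost everywhere on $\{\chi h=0\}$. Then, uniformly in $h$ and $f$,
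\[
\int\chi^2e^{2\Phi/\hbar}\big(h^2+|\nabla h|^2\big)\,d\mu
\lesssim\int e^{2\Phi/\hbar}\big(|\nabla\chi|^2h^2+\chi^2f^2\big)\,d\mu .
\]
\end{lemma}

\begin{proof}
Call $R$ the right side. Fix $\theta\in(0,1)$, and let $\omega=\chi e^{\theta\Phi/\hbar}$. We have
\[
\frac{\hbar^2}2|\nabla\omega|^2\leq\theta W\omega^2+C_\theta|\nabla\chi|^2e^{2\theta\Phi/\hbar}.
\]
In particular $\omega h$ and $\omega^2h$ belong to $\calF$. Let $I=\int W\omega^2h^2d\mu$. Since $W$ is bounded away from zero on the support of $\chi$, formula \eqref{eq-gs} gives
\[
(1-O(\hbar))\,I\leq\calE(\omega h)
=\frac{\hbar^2}2\int|\nabla\omega|^2h^2d\mu+\calE(h,\omega^2h)
\leq\theta I+CR+C\sqrt{IR}.
\]
Thus $I\leq CR$. The same bound follows for $\calE(\omega h)$ and for $\hbar^2\int|\nabla\omega|^2h^2d\mu$, and hence for $\hbar^2\int\omega^2|\nabla h|^2d\mu$. Since $\Phi$ is bounded, we conclude by taking $\theta$ close to $1$.
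\end{proof}

\begin{proposition}\label{prop-gs}
The functions $-\hbar\log\Psi$ converge to $u$ locally uniformly on $\Omega$, and their gradients are locally bounded there. Moreover $\mu(\{u\geq s\})\lesssim e^{-2s/\hbar}$ for every $s>0$.
\end{proposition}

\begin{proof}
Let $v=-\hbar\log\Psi$, and let $x_\hbar\to x\in\Omega$. By Harnack's inequality and elliptic estimates, the functions $\Psi(x_\hbar+\hbar\,\cdot)/\Psi(x_\hbar)$ converge in $C^1_{loc}$, along subsequences, to positive entire solutions of $\Delta p=2W(x)p$. Such a solution is a positive mixture of exponentials $e^{z\cdot\xi}$ with $|z|^2=2W(x)$, see \cite{CaLi}. If $W(x)=0$, this is Liouville's theorem. Therefore
\begin{equation}\label{eq-grad}
|\nabla v|\leq\sqrt{2W}+o(1)
\end{equation}
uniformly on compact subsets of $\Omega$.

Next we apply Lemma \ref{lem-agmon} with $h=1$, with $\Phi=\min(u,s)$, and with $\chi=1$ outside an arbitrarily small neighbourhood of $\calM$. We get $\int e^{2\Phi/\hbar}d\mu\lesssim1$. This proves the last assertion. Since the functions $v$ are locally equicontinuous and $s$ is arbitrary, it also proves that $\liminf v\geq u$.

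By symmetry, the mass of a small ball about any well $b$ tends to $1/m$. Hence $v(b)\to0$. A point $x\in\Omega$ is joined to its nearest well by a minimal geodesic, which lies in $\Omega$ by Lemma \ref{lem-strict}. We integrate \eqref{eq-grad} along it, using equicontinuity near the well, and we obtain $\limsup v(x)\leq u(x)$.
\end{proof}

\subsection{Conductances}

Fix $r>0$ such that the sets $\{u_b\leq8r\}$, $b\in\calM$, are disjoint and contained in $\Omega$. Distinct wells are then at distance at least $16r$. Fix also $0<\eta\leq r/10$. A further smallness condition on $\eta$, independent of $\hbar$, appears in Lemma \ref{lem-wkb}.

Let $B_b=\{u_b\leq\eta\}$, and let $\calF_0$ be the space of functions in $\calF$ which vanish almost everywhere on all the $B_b$. By \eqref{eq-gs}, for small $\hbar$,
\begin{equation}\label{eq-dir}
\|f\|^2\leq C\,\calE(f)\qquad\text{for }f\in\calF_0 .
\end{equation}
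The following minimization problem has therefore a unique solution.

\begin{definition}[Equilibrium potentials]
For a well $b$, we let $h_b$ minimize $\calE$ among the functions of $\calF$ which equal $1$ on $B_b$ and $0$ on $B_{b'}$ for all $b'\neq b$. The conductance between two distinct wells is $c_{bb'}=-\calE(h_b,h_{b'})$.
\end{definition}

We have $\calE(h_b,v)=0$ for all $v\in\calF_0$. Truncation and uniqueness give $0\leq h_b\leq1$ and $\sum_bh_b=1$. For $s>0$, the function $(h_b-sh_{b'})_+$ is a competitor for $h_b$, so $\calE(h_b)\leq\calE(h_b-sh_{b'})$. Letting $s\to0$ we find $c_{bb'}\geq0$. Since $\sum h_b=1$,
\begin{equation}\label{eq-network}
\calE\Big(\sum_b\xi_bh_b\Big)=\frac12\sum_{b\neq b'}c_{bb'}\,|\xi_b-\xi_{b'}|^2 .
\end{equation}

\begin{lemma}\label{lem-decay}
For every well $b$ and every $s>0$,
\[
\int e^{2\min(u_b,s)/\hbar}\big(h_b^2+|\nabla h_b|^2\big)\,d\mu\lesssim1 .
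\]
Consequently $c_{bb'}\lesssim e^{-\phi(b,b')/\hbar}$, and
\begin{equation}\label{eq-mass}
\Big\|\sum_b\xi_bh_b\Big\|^2=\big(1+O(e^{-r/\hbar})\big)\,\frac1m\sum_b|\xi_b|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi=\min(u_b,s)$. By Proposition \ref{prop-gs}, we have $e^{2\Phi/\hbar}\Psi^2\lesssim1$ on $\{u_b\leq3\eta\}$. Choose $\chi$ vanishing on $B_b$ and near the other wells, and equal to $1$ outside $\{u_b\leq2\eta\}$ and the other sets $B_{b'}$. Then $h_b\nabla\chi$ is supported in $\{u_b\leq2\eta\}$, and Lemma \ref{lem-agmon} gives the estimate outside this set.

It remains to bound the gradient on the shell $\{\eta\leq u_b\leq2\eta\}$. For this we apply the same lemma to $1-h_b$, with a cutoff equal to $1$ on the shell and supported in $\{\eta/2\leq u_b\leq3\eta\}$.

Now take $s=\phi(b,b')$, so that $\min(u_b,s)+\min(u_{b'},s)\geq s$. By the Cauchy--Schwarz inequality, both $c_{bb'}$ and $\int h_bh_{b'}d\mu$ are $\lesssim e^{-s/\hbar}$. Finally, $\sum_{b'}\int h_bh_{b'}d\mu=\int h_b\,d\mu=1/m$ by symmetry, and \eqref{eq-mass} follows.
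\end{proof}

We can now define the exchange constants. For $g\in G\setminus\Gamma$ we put
\[
J_g=\frac{m}{|\Gamma|}\;c_{a,ga}.
\]
They satisfy $J_g=J_{g^{-1}}$ and depend only on the double coset $\Gamma g\Gamma$. Their asymptotic behaviour is the subject of the next theorem, which we prove in Sect.~\ref{s-constants}.

\begin{theorem}\label{thm-J}
For $g\in\calP$, these numbers satisfy statements \emph{(ii)} and \emph{(iii)} of Theorem \ref{thm-main}.
\end{theorem}

\section{Proof of the main results on exchange}\label{s-proofs}

\subsection{Projection onto the equilibrium potentials}

For $f\in\calF$, let $f_b$ be the mean of $f$ on $B_b$ for the Lebesgue measure, and let
\[
\Pi f=\sum_bf_b\,h_b .
\]
The following estimate has no additive error term. It is the reason why arbitrarily small levels can be resolved.

\begin{proposition}\label{prop-proj}
There is $c>0$ such that, uniformly for $f\in\calF$,
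\[
\calE(\Pi f)\leq\big(1+O(e^{-c/\hbar})\big)\,\calE(f),
\qquad
\|f-\Pi f\|^2\lesssim e^{6\eta/\hbar}\,\calE(f).
\]
\end{proposition}

\begin{proof}
The sets $\{u_b<s'\}$ are open and connected. For $\eta\leq s<s'\leq8r$, Poincar\'e's inequality and Proposition \ref{prop-gs} therefore give
\begin{equation}\label{eq-poinc}
\int_{u_b\leq s}|f-f_b|^2dx\leq C\int_{u_b<s'}|\nabla f|^2dx
\lesssim e^{2s'/\hbar}\,\calE(f).
\end{equation}
Let $\chi_b$ be a smooth function equal to $1$ on $B_b$ and supported in $\{u_b<2\eta\}$, and let $p=\sum_b\chi_b(f-f_b)$. Taking $s=2\eta$ and $s'=3\eta$, we obtain
\begin{equation}\label{eq-p}
\|p\|^2+\calE(p)\lesssim e^{6\eta/\hbar}\,\calE(f).
\end{equation}

Write $F=\Pi f$. We claim that only an exponentially small fraction of the energy of $F$ lies on the support of $p$. The function $h=F-f_b$ vanishes on $B_b$. We apply Lemma \ref{lem-agmon} to it, with the weight $\Phi=(r-u_b)_+$, and with a cutoff equal to $1$ on $\{\eta\leq u_b\leq r\}$ and supported in $\{\eta/2\leq u_b\leq r+\eta\}$. This gives
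\[
e^{2(r-2\eta)/\hbar}\int_{u_b\leq2\eta}|\nabla F|^2d\mu
\lesssim\int_{r\leq u_b\leq r+\eta}h^2\,d\mu
\lesssim e^{-2r/\hbar}\int_{u_b\leq r+\eta}h^2\,dx .
\]
By \eqref{eq-poinc}, applied to $F$ with $s'=r+2\eta$, the last expression is $\lesssim e^{4\eta/\hbar}\calE(F)$. This proves the claim, in the form
\[
\int_{u\leq2\eta}|\nabla F|^2d\mu\lesssim e^{(8\eta-2r)/\hbar}\,\calE(F).
\]
Together with \eqref{eq-p}, it yields
\[
|\calE(p,F)|\lesssim e^{(7\eta-r)/\hbar}\,\calE(f)^{1/2}\calE(F)^{1/2}.
\]

The function $f-F-p$ belongs to $\calF_0$, so $\calE(F)=\calE(f,F)-\calE(p,F)$. Since $7\eta<r$, the first inequality follows. For the second one, \eqref{eq-dir} gives
\[
\|f-F\|\leq\|p\|+C\,\calE(f-F-p)^{1/2},
\]
and we conclude with \eqref{eq-p} and the first inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main} and Corollary \ref{cor-rule}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
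In view of Theorem \ref{thm-J}, we have only to prove (i). The preceding estimates apply componentwise to vector valued functions, and $\Pi$ preserves the condition $f(gx)=\rho(g)f(x)$. The functions in the range of $\Pi$ which satisfy this condition are
\[
F_\xi=\sum_{g\Gamma\in G/\Gamma}h_{ga}\,\rho(g)\xi,\qquad\xi\in\calS^\Gamma .
\]
By \eqref{eq-network} and \eqref{eq-mass},
\[
\calE(F_\xi)=\frac12\sum_{g\notin\Gamma}J_g\,|\xi-\rho(g)\xi|^2,
\qquad
\|F_\xi\|^2=\big(1+O(e^{-r/\hbar})\big)|\xi|^2 .
\]

We first discard the exchanges which are not elementary. Such an element can be written $g=g'g''$ with $g',g''\notin\Gamma$ and $S_g=S_{g'}+S_{g''}$. Repeating this, we get $g=g_1\cdots g_p$ with $g_i\in\calP$ and $S_{g_i}\leq S_g-16r$. Since $\rho$ is unitary,
\[
|\xi-\rho(g)\xi|\leq\sum_i|\xi-\rho(g_i)\xi| .
\]
Lemma \ref{lem-decay} and Theorem \ref{thm-J} give $J_g\lesssim e^{-16r/\hbar}J_{g_i}$. All the terms of $\calE(F_\xi)$ are nonnegative, so
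\[
\calE(F_\xi)=\big(1+O(e^{-r/\hbar})\big)\,\langle\xi,K\xi\rangle .
\]
The set $\calP$ and the numbers $J_g$ are invariant under inversion and under multiplication by $\Gamma$. Hence $K$ is self-adjoint and preserves $\calS^\Gamma$.

With the trial functions $F_\xi\Psi$, the min-max principle gives
\[
\lambda_j-E_0\leq\big(1+O(e^{-r/\hbar})\big)\kappa_j\lesssim e^{-16r/\hbar}
\qquad\text{for }j\leq\nu .
\]
Conversely, let $f\Psi$ be a combination of the first $j$ eigenfunctions, so that $\calE(f)\leq(\lambda_j-E_0)\|f\|^2$. By Proposition \ref{prop-proj}, we have $\|f-\Pi f\|\leq e^{-r/\hbar}\|f\|$. Thus $\Pi$ maps these functions onto a space of dimension $j$, on which
\[
\calE(\Pi f)\leq\big(1+O(e^{-c/\hbar})\big)(\lambda_j-E_0)\,\|\Pi f\|^2 .
\]
The min-max principle for $K$ gives $\kappa_j\leq(1+O(e^{-c/\hbar}))(\lambda_j-E_0)$.

Finally, suppose that $\lambda_{\nu+1}<E_0+c\hbar$. Then $\lambda_{\nu+1}$ is one of the first $m$ eigenvalues of the scalar operator. The trial functions $h_b\Psi$ show that $\lambda_{\nu+1}-E_0\lesssim e^{-16r/\hbar}$. As before, $\Pi$ is then injective on a space of dimension $\nu+1$ and maps it into $\{F_\xi\}$, which is impossible.
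\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-rule}]
By the factorization above, $G_s$ is generated by $\Gamma$ and the elementary exchanges of action less than $s$. On $\calS^{G_s}$ these exchanges do not contribute to the form of $K$, so $\langle\xi,K\xi\rangle\lesssim e^{-s/\hbar}|\xi|^2$. On the orthogonal complement of $\calS^{G_s}$ in $\calS^\Gamma$, the sum of $|\xi-\rho(g)\xi|^2$ over these exchanges is positive definite. There we have $\langle\xi,K\xi\rangle\geq e^{-(s-c)/\hbar}|\xi|^2$ for some $c>0$. The first assertion follows from the min-max principle, and the remaining levels are at least $e^{-(s-c/2)/\hbar}$ above $E_0$.

For the second assertion, take $q=0$ in the crystal. A vector of $\calS$ fixed by the alternating group is the sum of a symmetric and an antisymmetric tensor, and the latter vanishes when $N\geq3$. We apply the first part to the symmetric tensors, which have spin $N/2$, and separately to their orthogonal complement. The lowest level belongs to the former. States with $q\neq0$ lie at least $\hbar^2|q|^2/2N$ above $E_0$, so they do not compete.
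\end{proof}

\subsection{Proof of Theorem \ref{thm-J}}\label{s-constants}

Proposition \ref{prop-inst} allows us to work in a compact region where $W$ is smooth. There we can use the following description of a single well. It is proved in \cite[\S\S5--6]{HS1}, see also \cite[\S4.4]{Hel}.

\begin{theorem*}[1984, Helffer--Sj\"ostrand \cite{HS1}]
Let $D$ be a compact connected domain with smooth boundary. Let $W$ be smooth on $D$, and positive except for a nondegenerate zero at an interior point $a$. Let $u^D$ be the Agmon distance to $a$ within $D$, and let $\psi^D>0$ be the first normalized Dirichlet eigenfunction. Then the gap between the first two Dirichlet eigenvalues is at least $c\hbar$.

Moreover, let $x$ be an interior point of a minimal geodesic which starts at $a$ and lies in the interior of $D$. Then $u^D$ is smooth near $x$, and
\[
\hbar^{n/4}e^{u^D/\hbar}\,\psi^D=\alpha_a+O(\hbar)
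\]
in the $C^1$ norm on a neighbourhood of $x$. The amplitude $\alpha_a$ is smooth and positive. It is determined by
\[
2\nabla u^D\cdot\nabla\alpha_a+\big(\Delta u^D-\Delta u^D(a)\big)\alpha_a=0,
\qquad
\alpha_a(a)=\det\big(\pi^{-2}\operatorname{Hess}W(a)\big)^{1/8}.
\]
\end{theorem*}

Fix $g\in\calP$, and write $b=ga$ and $S=S_g$. Let $Z$ be the set of Proposition \ref{prop-inst}, and let
\[
T=Z\cap\{S/4\leq u_a\leq3S/4\}.
\]
This definition is symmetric in $a$ and $b$. We put $\psi_a=h_a\Psi$ and $\psi_b=h_b\Psi$.

\begin{lemma}\label{lem-wkb}
If $\eta$ is small enough, then $u_a$ is smooth on a neighbourhood of $T$, and
\[
m^{1/2}\hbar^{n/4}e^{u_a/\hbar}\,\psi_a=\alpha_a+O(\hbar)
\]
in the $C^1$ norm on this neighbourhood. The same holds for $b$.
\end{lemma}

\begin{proof}
The set
\[
T'=\big(Z\cap\{u_a\leq4S/5\}\big)\cup\{u_a\leq4r\}
\]
is compact and connected. It lies in $\Omega$, and its only well is $a$. Choose a domain $D\subset\Omega$ as in the theorem, with $T'$ in its interior. We require $\eta$ to be so small that $D$ meets no set $B_{b'}$ with $b'\neq a$. As $g$ varies, this imposes finitely many conditions on $\eta$.

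Let $Y\subset D\setminus T'$ be a compact collar of $\partial D$, and let
\[
u_Y(x)=\min_{y\in Y}\big(u_a(y)+\phi(y,x)\big).
\]
If $x\in T$ and $u_a(y)+\phi(y,x)=u_a(x)$, then $y\in Z$ and $u_a(y)\leq3S/4$, so $y\notin Y$. By compactness, there is $\delta\in(0,r)$ such that $u_Y\geq u_a+\delta$ on a neighbourhood $U\subset D$ of $T$. We take $U$ disjoint from $\{u_a\leq2\eta\}$. Minimal geodesics from $a$ to points of $U$ cannot meet $Y$, so $u^D=u_a$ on $U$. The theorem applies at every point of $T$. It therefore suffices to compare $\psi_a$ with $m^{-1/2}\psi^D$.

We begin near the well. Let $\chi_0$ be a smooth function equal to $1$ on $\{u_a\leq3r\}$ and supported in $\{u_a<4r\}$, with values in $[0,1]$. By Proposition \ref{prop-gs},
\[
\|(H-E_0)(\chi_0\Psi)\|_{L^2(dx)}\lesssim e^{-3r/\hbar},
\qquad
\big|\,\|\chi_0\Psi\|_{L^2(dx)}^2-1/m\,\big|\lesssim e^{-6r/\hbar}.
\]
The first Dirichlet eigenvalue $E^D$ is at least $E_0$, and the next one is at least $E^D+c\hbar$. The spectral theorem and the positivity of $\Psi$ and $\psi^D$ give
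\begin{equation}\label{eq-quasi}
|E^D-E_0|+\|\chi_0\Psi-m^{-1/2}\psi^D\|_{L^2(dx)}\lesssim e^{-3r/\hbar}.
\end{equation}

Extend $\psi^D$ by zero, and set
\[
h=h_a-m^{-1/2}\psi^D/\Psi,\qquad f=-m^{-1/2}(E^D-E_0)\,\psi^D/\Psi .
\]
In the interior of $D$, outside $B_a$, we have $(H-E_0)(h\Psi)=f\Psi$. Agmon's estimate for $\psi^D$ gives $\int e^{2u_a/\hbar}(\psi^D)^2dx\lesssim1$, since $u_a\leq u^D$. Combining it with Lemma \ref{lem-decay} and \eqref{eq-quasi}, we find
\[
\int_Ye^{2u_a/\hbar}h^2d\mu\lesssim1,\qquad
\int e^{2u_a/\hbar}f^2d\mu\lesssim e^{-6r/\hbar},\qquad
\int_{u_a\leq2\eta}h^2d\mu\lesssim e^{-6r/\hbar}.
\]
For the last bound we have used $1-h_a=\sum_{b'\neq a}h_{b'}$, and the fact that $u_{b'}\geq3r$ on the domain of integration.

Now we apply Lemma \ref{lem-agmon} to $h$. The weight is $\Phi=\min(u_a+r,u_Y)$, truncated above its maximum on $D$. The cutoff is supported in the interior of $D$, vanishes near $B_a$, and equals $1$ on $D\setminus(Y\cup\{u_a\leq2\eta\})$. Since $\Phi\leq u_a$ on $Y$, the three bounds show that the right side in the lemma is $\lesssim1$. On $U$ we have $\Phi\geq u_a+\delta$. Hence
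\[
\big\|e^{u_a/\hbar}(\psi_a-m^{-1/2}\psi^D)\big\|_{L^2(U,dx)}\lesssim e^{-\delta/\hbar}.
\]
Interior elliptic estimates on balls of radius $\hbar$ lose only powers of $\hbar$. They give the same bound in the $C^1$ norm on a smaller neighbourhood of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-J}]
Instantons exist by Proposition \ref{prop-inst}. We express the conductance as a flux, in the manner of Herring's surface integral \cite{Her}.

Let $\zeta_0$ be a smooth nondecreasing function, equal to $0$ below $S/3$ and to $1$ above $2S/3$. The function $\zeta_0(u_a)$ is smooth near $Z\cup B_a\cup B_b$. Choose a smooth function $\zeta$ on $X$ which agrees with it near this set and is constant outside a compact set. Both $\zeta h_a$ and $\zeta h_b-h_b$ belong to $\calF_0$. Therefore
\[
c_{ab}=\calE(h_b,\zeta h_a)-\calE(h_a,\zeta h_b)
=\frac{\hbar^2}2\int\nabla\zeta\cdot(h_a\nabla h_b-h_b\nabla h_a)\,d\mu .
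\]

Let $U$ be a small open neighbourhood of $T$. On the part of the support of $\nabla\zeta$ outside $U$, we have $u_a+u_b\geq S+\delta$ for some $\delta>0$. By Lemma \ref{lem-decay}, this part contributes $O(e^{-(S+\delta/2)/\hbar})$. On $U$ we use the identity
\[
(h_a\nabla h_b-h_b\nabla h_a)\,\Psi^2=\psi_a\nabla\psi_b-\psi_b\nabla\psi_a
\]
and Lemma \ref{lem-wkb}. We obtain
\begin{equation}\label{eq-laplace}
m\,c_{ab}=\hbar^{1-n/2}\int_U\zeta_0'(u_a)\,\big(\beta+O(\hbar)\big)\,e^{-(u_a+u_b)/\hbar}\,dx
+O(e^{-(S+\delta/2)/\hbar}),
\end{equation}
where $\beta=\frac12\alpha_a\alpha_b\,\nabla u_a\cdot\nabla(u_a-u_b)$.

The function $u_a+u_b$ attains its minimum $S$ on $T$. Thus $\nabla u_b=-\nabla u_a$ and $\beta=2W\alpha_a\alpha_b>0$ on $T$, and we may assume that $\beta$ lies between two positive constants on $U$. The upper bound in (ii) follows at once. For the lower bound, we restrict the integral to a tube of radius $\hbar^{1/2}$ about one instanton. In this tube $u_a+u_b\leq S+C\hbar$, so the integral is at least $c\,\hbar^{(n-1)/2}e^{-S/\hbar}$.

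Suppose now that the instantons are nondegenerate. Their trajectories are then isolated, hence finite in number. The level sets of $u_a$ are normal to them, and $|\nabla u_a|=\sqrt{2W}$. We apply the coarea formula to \eqref{eq-laplace}, and then Laplace's method on each level set. This gives
\[
J_g\,\hbar^{-1/2}e^{S/\hbar}\longrightarrow\int\zeta_0'(s)A_g(s)\,ds,
\]
where
\begin{equation}\label{eq-A}
A_g(s)=\frac{(2\pi)^{(n-1)/2}}{|\Gamma|}
\sum_{x\in Z,\;u_a(x)=s}
\frac{\sqrt{2W(x)}\;\alpha_a(x)\,\alpha_b(x)}
{\sqrt{\det\operatorname{Hess}^\perp(u_a+u_b)(x)}}
\end{equation}
and $\operatorname{Hess}^\perp$ is the Hessian restricted to the normal space of the instanton. Since $J_g$ does not depend on $\zeta_0$, the continuous function $A_g(s)$ is constant on $(S/3,2S/3)$. Its value is the constant $A_g$ of statement (iii).
\end{proof}

\section{The classical ground states}

It remains to verify (H). For a configuration $x\in\T^N$ without collisions and for $t>0$, consider the Gaussian energy
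\[
\Theta_t(x)=\sum_{i,j=1}^N\;\sum_{l\in L}e^{-t|x_i-x_j+l|^2}.
\]
In the crystal, we let $a\in X$ be a labelling of $\Lambda/L$, translated so that its points have sum zero. We need only the periodic Gaussian case of universal optimality.

\begin{theorem*}[2026, OpenAI \cite{OAI}]
For every $t>0$, the triangular lattice has the least energy per point for the potential $e^{-t|y|^2}$ among periodic planar configurations of density one. In particular, $\Theta_t(x)\geq\Theta_t(a)$.
\end{theorem*}

The uniqueness of the optimal configuration is studied by Faulhuber and Petersen \cite{FaPe}. For the Coulomb potential on a torus it has a short proof, which we include because the same idea gives nondegeneracy.

\begin{proof}[Proof of Theorem \ref{thm-H}]
Consider first a trap $V$, and let $a=(a_1,\dots,a_N)$ be one of its wells. Let $p\geq0$ be a smooth function on $\R^d$, bounded in $C^2$, whose only zeros are nondegenerate minima at $a_1,\dots,a_N$. For $\epsilon>0$, a well of the trap $V+\epsilon p$ consists of $N$ distinct zeros of $p$. It is thus a permutation of $a$, and its Hessian is positive definite. This proves density. Openness follows from the implicit function theorem, since $W$ is bounded away from zero outside any neighbourhood of the wells.

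For the crystal, the definition of $w$ gives
\[
W(x)-W(a)=\frac1{2\sqrt\pi}\int_0^\infty\big(\Theta_t(x)-\Theta_t(a)\big)\frac{dt}{\sqrt t}.
\]
The integrand is nonnegative, so $a$ is a well. If $x$ is any well, then $\Theta_t(x)=\Theta_t(a)$ for all $t$. Letting $t\to\infty$, we see that the periodic set defined by $x$ has the same minimal distance $\ell$ as $\Lambda$, and that its points have on average six neighbours at this distance. A point can have at most six such neighbours, with equality only for a regular hexagon. Hence every point is surrounded by a regular hexagon. The set therefore contains a triangular lattice of spacing $\ell$, and it equals this lattice because the densities agree.

Identify $\Lambda$, up to scale, with the ring $\Z[e^{i\pi/3}]$. We have shown that $x$ defines a translate of $z\Lambda$, where $|z|=1$ and $k\Lambda\subset z\Lambda$. Then $k/z$ is an element of the ring, of norm $k^2$. By the assumption on $k$, each prime ideal dividing $k$ is its own conjugate. Unique factorization shows that $z$ is a unit, so $z\Lambda=\Lambda$. Thus $x$ is obtained from $a$ by a permutation and a translation $\tau$. Since both configurations lie in $X$, we have $N\tau=0$. This proves that $\calM=Ga$.

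Finally, let $v$ be tangent to $X$ and annihilate the Hessian of $W$ at $a$. We may differentiate under the integral sign, because the derivatives of $\Theta_t$ near $a$ decay exponentially as $t\to\infty$ and, by Poisson summation, as $t\to0$. Each Hessian of $\Theta_t$ at $a$ is nonnegative, so all of them vanish on $v$. Writing $y=a_i-a_j+l$, this reads
\[
\sum_{i,j,l}\Big(4t^2\big(y\cdot(v_i-v_j)\big)^2-2t\,|v_i-v_j|^2\Big)e^{-t|y|^2}=0
\qquad\text{for all }t>0 .
\]
Multiply by $e^{t\ell^2}$ and let $t\to\infty$. The terms with $|y|=\ell$ form a polynomial in $t$ which tends to zero, so its coefficients vanish. The coefficient of $t$ shows that $v_i=v_j$ for all nearest neighbours. Since $\sum v_i=0$, we conclude that $v=0$.
\end{proof}

\section{Open questions on the Wigner crystal}

Corollary \ref{cor-rule} reduces the expected ferromagnetism of the crystal to a comparison between heteroclinic motions of attracting bodies.

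\begin{question}
For large $k$, is the action of the rotation of three neighbouring electrons smaller than that of every odd exchange?
\end{question}

An upper bound for the first action needs only a trial curve. The difficulty is to bound from below the action of all odd exchanges, including those which move many electrons.

Our proof uses the concentration of the ground state near the wells in the full configuration space. When $N$ grows at fixed $\hbar$, this concentration can only be expected locally.

\begin{question}
Do the constants of the local exchanges converge as $k\to\infty$ at fixed small $\hbar$? Does the limiting spin Hamiltonian describe the energy per electron?
\end{question}

In three dimensions the classical ground state of the electron gas is expected to be the body-centred cubic lattice. Sections \ref{s-distance} to \ref{s-proofs} apply to a three dimensional torus without change, so only the classical input is missing.

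\begin{question}
Does \emph{(H)} hold for $2k^3$ electrons on a cubic torus?
\end{question}

\end{document}
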